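\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\title[Denominators at CM poles]{Denominators of holonomic sequences attached to modular forms with a CM pole}
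\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The denominators of Ap\'ery-like sequences that come from a cusp of a modular curve can be read off from $q$-expansions. Less is known for sequences that come from a point of the upper half-plane. Au recently conjectured precise denominator bounds for the sequences attached to $E_4/(j-j(\tau_0))^n$ at a CM point $\tau_0$, together with a separation of split and inert primes. We determine, in every weight and at all but finitely many primes, the exact denominators of the relevant expansions in powers of $j-j(\tau_0)$. We prove all of Au's bounds, we prove the separation at the primes not dividing the discriminant, and we show that it can fail at ramified primes.
\end{abstract}

\maketitle

\section{Introduction}

Ap\'ery's proof of the irrationality of $\zeta(3)$ rests on two solutions of a linear recurrence whose denominators are far smaller than the recurrence suggests. Beukers \cite{Beukers} explained this by expanding a modular form and an Eichler integral in powers of a modular function at a cusp, where the integrality of Fourier coefficients controls the denominators. Au \cite{Au} has turned this construction into a general source of holonomic sequences, which also applies to modular forms with poles in the upper half-plane. The Fourier coefficients of such forms satisfy many congruences (see for instance \cite{Bordignon,BGKMR,Zhang}). Au's sequences, however, depend on the expansion at the pole, and their denominators have remained conjectural.

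In this paper the pole is a CM point. We write $q:=e^{2\pi i\tau}$ and $D:=q\frac{d}{dq}$. The symbols $E_k$, $\eta$, $\Delta$ and $j$ have their usual meaning, and $E_2^*:=E_2-3/(\pi\operatorname{Im}\tau)$. Let $\tau_0$ be a CM point of discriminant $\sfd\neq-3,-4$, not necessarily fundamental, and put
\[
K:=\Q(\sqrt{\sfd}),\qquad j_0:=j(\tau_0),\qquad s:=j_0(j_0-1728),\qquad F_n:=\frac{E_4}{(j-j_0)^n}.
\]
In terms of the algebraic numbers $\psi:=(E_2^*E_4/E_6)(\tau_0)$, $R:=j_0/(j_0-1728)$ and
\[
\kappa:=\frac\psi6+\frac13+\frac R2,\qquad
\nu:=\left(\frac{61}{72}+\frac{\psi}{12}\right)R+\frac{\psi}{18}+\frac{\psi^2}{72},
\]
Zhang \cite[Example 4.1]{Zhang} introduced the forms
\[
G_1:=F_1,\qquad G_2:=\kappa F_1+j_0F_2,\qquad G_3:=\nu F_1+j_0(\kappa+1+R)F_2+2j_0^2F_3.
\]
By \cite[Section 1.5]{Au}, for every $n\geq1$ we can write
\begin{gather}\label{eqdecomp}
F_n=A_{1,n}G_1+A_{2,n}G_2+A_{3,n}G_3+D^3h_n.
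\end{gather}
Here $h_n$ is a meromorphic modular form of weight $-2$ for $\SL_2(\Z)$ whose poles in the upper half-plane lie in the orbit of $\tau_0$. Let $B_n$ be the constant term of $h_n$. The three sequences $A_{i,n}$ and the sequence $B_n$ lie in $\Q(j_0)$ and solve one linear recurrence of order four.

Let $\ell(x)$ be the least common multiple of the positive integers up to $x$, with $\ell(x):=1$ for $x<1$. A sequence $c_n$ has \emph{denominator type} $d_n$ if there is a constant $C\neq0$ such that $Cd_nc_n$ is an algebraic integer for all $n$. Numerical experiments led Au to the following prediction.

\begin{conjecture}[{\cite[Conjecture 1.7]{Au}}]\label{conjAu}
Let $X_{i,n}:=s^nA_{i,n}$ and $Y_n:=s^nB_n$.
\begin{enumerate}
\item These sequences have the denominator types
\begin{align*}
X_{2,n}&:\quad \ell(n-1),\\
X_{1,n},\ X_{3,n}&:\quad \ell(n-1)\,\ell\left(\tfrac{n-1}2\right),\\
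Y_n&:\quad \ell(n-1)\,\ell\left(\tfrac{n-1}2\right)\ell\left(\tfrac{n-1}3\right).
\end{align*}
\item Let $p$ be a prime coprime to $s$. If $p$ divides the denominator of $X_{1,n}$, then $p$ is inert in $K$. If $p$ divides the denominator of $X_{3,n}$, then $p$ splits in $K$ or $p^2<n$.
\end{enumerate}
\end{conjecture}

There is a companion statement for the discriminant $-3$. With $J:=j/1728$, write
\begin{gather}\label{eqdecomp3}
\frac{E_4}{J^n}=A_n^\circ\frac{E_4}{J}+D^3h_n^\circ,
\end{gather}
where $h_n^\circ$ has weight $-2$, and let $B_n^\circ$ be the constant term of $h_n^\circ$.

\begin{conjecture}[{\cite[Conjecture 1.6]{Au}}]\label{conjAu3}
The sequences $A_n^\circ$ and $B_n^\circ$ have the denominator types $64^n\ell(3n-2)$ and $64^n\ell(3n-2)\,\ell(n-1)\,\ell\left(\frac{3n-2}4\right)$, respectively.
\end{conjecture}

Au treats $A_n^\circ$ by means of an explicit formula. To our knowledge, the other assertions have been open. We settle both conjectures, and we obtain the exact denominators behind Conjecture~\ref{conjAu} in arbitrary weight.

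Our main result requires some more notation. The function $t:=j-j_0$ is a local coordinate at $\tau_0$. Let
\[
u_0=1+O(t)\qquad\text{and}\qquad u_1=t+O(t^2)
\]
be the expansions of the appropriate constant multiples of $(\tau-\overline{\tau_0})\eta(\tau)^2$ and $(\tau-\tau_0)\eta(\tau)^2$. Both have algebraic coefficients. Throughout, $v$ denotes a valuation of $\Qb$ above a prime $p$ with $v(p)=1$, and $\cO_v$ is its valuation ring. We write $[t^m]P$ for the coefficient of $t^m$ in $P$. We say that $P$ \emph{has steps} $m_0<m_1<\cdots$ at $v$ if $P=O(t^{m_0})$ and, for every $e\geq0$,
\[
v([t^{m_e}]P)=-e\qquad\text{and}\qquad v([t^m]P)\geq-e\quad\text{for all }m<m_{e+1}.
\]
Thus $m_e$ is the first index at which $p^e$ occurs in a denominator. A unit of $\cO_v\ps t$ is said to have the single step $m_0=0$.

\begin{theorem}\label{thmmain}
Let $a,b\geq0$ be integers, and suppose that $p\nmid6\sfd$, $p>\max(a,b)$ and $v(s)=0$. Form a list of positive integers as follows.
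\begin{enumerate}
\item If $p$ splits in $K$, include $p^{r-1}(p-1)$ exactly $b$ times for every $r\geq1$.
\item If $p$ is inert in $K$, include $p^{r-1}(p+1)$ exactly $a$ times for every odd $r\geq1$, and exactly $b$ times for every even $r\geq2$.
\end{enumerate}
Then $u_0^au_1^b$ has steps $m_e$ at $v$, where $m_e-b$ is the sum of the $e$ smallest entries of the list.
\end{theorem}

\begin{remark*}
Let $f$ be a meromorphic modular form of weight $a+b$ on a congruence subgroup, with algebraic Fourier coefficients and with no zero or pole at $\tau_0$. Then $f/\eta^{2(a+b)}$ is algebraic over $\Qb(j)$. By Eisenstein's theorem, its expansion in $t$ is a unit of $\cO_v\ps t$ for all but finitely many $p$. For those $p$, Theorem~\ref{thmmain} therefore also gives the steps of $(\tau-\overline{\tau_0})^a(\tau-\tau_0)^bf$, normalized to have leading term $t^b$. The sequences $A_{i,n}$ belong to the case $a+b=2$.
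\end{remark*}

\begin{remark*}
The entries of the list are the class number ratios $h(\sfd p^{2r})/h(\sfd)$. This reflects the position of the quasi-canonical liftings studied by Gross \cite{Gross}. At inert primes, our proof reduces to the recursion that Gross and Hopkins \cite{GH} found for the periods of the Lubin--Tate deformation space.
\end{remark*}

\begin{theorem}\label{thmAu}
Let $\sfd\neq-3,-4$.
\begin{enumerate}
\item Part (1) of Conjecture~\ref{conjAu} is true.
\item Part (2) of Conjecture~\ref{conjAu} is true for every $p\nmid\sfd$ and for every $p$ that splits in $K$.
\item If $p$ is coprime to $s$ and divides $\sfd$ exactly once, then $p$ divides the denominator of $X_{1,2}$. Hence part (2) of Conjecture~\ref{conjAu} fails for such $p$.
\end{enumerate}
\end{theorem}

\begin{remark*}
The third case occurs for $\sfd=-52$ and $p=13$ (see Example~\ref{ex52}). So part (2) of the conjecture is false as stated, and becomes true when ``coprime to $s$'' is replaced by ``coprime to $\sfd s$''. We make no assertion about part (2) at non-split primes with $p^2\mid\sfd$.
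\end{remark*}

\begin{theorem}\label{thmAu3}
Conjecture~\ref{conjAu3} is true.
\end{theorem}

The bounds in Conjecture~\ref{conjAu} allow the denominators of $X_{1,n}$ and $X_{3,n}$ to grow like $e^{3n/2}$. Their true exponential rate is half as large.

\begin{corollary}\label{corgrowth}
Let $d_i(N)$ be the least common denominator of $X_{i,1},\dots,X_{i,N}$. As $N\to\infty$, we have
\[
\log d_1(N)\sim\tfrac34N,\qquad \log d_2(N)\sim N,\qquad \log d_3(N)\sim\tfrac34N.
\]
\end{corollary}

The paper proceeds as follows. Section~\ref{secquasi} expresses Au's sequences through CM values of quasimodular forms. Section~\ref{secproofs} contains the proofs. At split primes they rest on Katz's $q$-expansion principle (Proposition~\ref{propKatz}), and at the other primes on the Frobenius of a supersingular elliptic curve. Section~\ref{secExamples} gives examples.

\section{Quasimodular forms and expansions in the $j$-invariant}\label{secquasi}

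We first describe the coefficients of an expansion in $t$ as values at $\tau_0$, and then identify the generating series of the sequences in \eqref{eqdecomp}. For the standard facts used here we refer to \cite[Sections 5 and 6]{Zagier}.

Let $\tM:=\Q[E_2,E_4,E_6,\Delta^{-1}]$ and $\tM':=\tM[(E_4E_6)^{-1}]$, graded by weight. Both rings are stable under $D$, by Ramanujan's equations
\begin{gather}\label{eqRam}
DE_2=\frac{E_2^2-E_4}{12},\qquad DE_4=\frac{E_2E_4-E_6}{3},\qquad DE_6=\frac{E_2E_6-E_4^2}{2}.
\end{gather}
For $f\in\tM'$ of weight $k$, let $f^*$ be obtained by replacing $E_2$ with $E_2^*$. With $\Omega:=\eta(\tau_0)^2$, the number $f^*(\tau_0)/\Omega^k$ is algebraic. We set
\begin{gather}\label{eqg}
S:=j(j-1728),\qquad g:=\frac{\Delta}{E_4E_6}=-\frac{Dj}{S}=-\frac{E_4}{Dj}.
\end{gather}
The derivation $\partial:=d/dj=(Dj)^{-1}D$ of $\tM'$ preserves weights. We also denote it by a prime, and we write $f^{[m]}:=\partial^mf/m!$.

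Put $\lambda:=(\tau-\overline{\tau_0})/(\tau_0-\overline{\tau_0})$ and $\epsilon:=1/(2\pi i(\tau-\overline{\tau_0}))$. For $f=P(E_2,E_4,E_6)\in\tM'$ of weight $k$, define
\[
f^\natural:=\lambda^kP(E_2+12\epsilon,E_4,E_6).
\]
This function is holomorphic near $\tau_0$, and $f^\natural(\tau_0)=f^*(\tau_0)$.

\begin{lemma}\label{lemTaylor}
We have $(\partial f)^\natural=\partial(f^\natural)$, and hence
\[
f^\natural=\sum_{m\geq0}\bigl(f^{[m]}\bigr)^*(\tau_0)\,t^m.
\]
\end{lemma}

\begin{proof}
Since $(Dj)^\natural=\lambda^2Dj$, it suffices to prove $(Df)^\natural=\lambda^2D(f^\natural)$. By the product rule we may take $f\in\{E_2,E_4,E_6\}$. The identity then follows from \eqref{eqRam}, $D\lambda=\epsilon\lambda$ and $D\epsilon=-\epsilon^2$.
\end{proof}

Let $w:=u_1/u_0$, which is a constant multiple of $(\tau-\tau_0)/(\tau-\overline{\tau_0})$, and define
\[
y_r:=\frac{g^\natural}{g(\tau_0)}\,w^r=t^r+O(t^{r+1})\qquad(r=0,1,2).
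\]
Since $g^6=\Delta j^{-2}(j-1728)^{-3}$, we have
\begin{gather}\label{eqyu}
y_r=\left(1+\frac t{j_0}\right)^{-1/3}\left(1+\frac t{j_0-1728}\right)^{-1/2}u_0^{2-r}u_1^r.
\end{gather}
We will often use the variable $x:=t/s$. As $dw/d\tau$ is a constant multiple of $\lambda^{-2}$, we obtain
\begin{gather}\label{eqw}
w'=\frac{(Dj)(\tau_0)}{(Dj)^\natural},\qquad
y_0w'=U:=\frac sS=\frac1{(1+j_0x)(1+(j_0-1728)x)}.
\end{gather}
Because $j_0$ is an algebraic integer, $U$ is a unit of $\cO_v\ps x$ for every $v$. Lemma~\ref{lemTaylor} shows that all of these series have algebraic coefficients.

Finally, let $\cE$ be the solution of $D^3\cE=E_4$ that vanishes to order at least $3$ at $\tau_0$, and put $z:=-g\cE$.

\begin{proposition}\label{propgen}
For $n\geq1$ we have
\[
A_{1,n}=[t^{n-1}]y_0,\quad j_0A_{2,n}=[t^{n-1}]y_1,\quad 2j_0^2A_{3,n}=[t^{n-1}]y_2,\quad B_n=[t^{n-1}]z.
\]
\end{proposition}

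\begin{proof}
For $F$ meromorphic and $P$ holomorphic near $\tau_0$, set $\langle F,P\rangle:=-2\pi i\Res_{\tau_0}FP\,d\tau$. By \eqref{eqg} we have $2\pi iE_4\,d\tau=-g\,dj$, so that
\[
\langle F_n,P\rangle=[t^{n-1}](gP).
\]
Integration by parts gives $\langle D^3h,P\rangle=-\langle h,D^3P\rangle$. The functions $P_r:=y_r/g$ are polynomials in $\tau$ of degree at most $2$, so they pair to zero with $D^3h_n$.

Let $\hat\psi:=(E_2E_4/E_6)^\natural$, $\hat R:=j/(j-1728)$ and $\hat\kappa:=\hat\psi/6+1/3+\hat R/2$. From \eqref{eqRam}, Lemma~\ref{lemTaylor} and \eqref{eqw} we get
\begin{gather*}
jy_0'=-\hat\kappa y_0,\qquad jw''=(\hat\kappa-1-\hat R)w',\\
j\hat R'=\hat R-\hat R^2,\qquad
j\hat\psi'=\frac{\hat\psi^2}{12}+\frac{\hat\psi}{3}-\frac{\hat\psi\hat R}2+\frac{\hat R}{12}.
\end{gather*}
The last two identities show that $j\hat\kappa'$ takes the value $\nu-\kappa R$ at $t=0$. It follows that, at $t=0$,
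\[
j_0y_0'=-\kappa,\qquad j_0^2y_0''=\kappa(\kappa+1+R)-\nu,\qquad j_0y_1''=-(\kappa+1+R).
\]
Hence the matrix $(\langle G_i,P_r\rangle)$ is diagonal with entries $1$, $j_0$, $2j_0^2$. Pairing \eqref{eqdecomp} with $P_r$ proves the first three formulas.

The form $h_n$ is holomorphic at the cusp because $D^3h_n$ is. So the differential $2\pi ih_nE_4\,d\tau$ on the $j$-line has residue $B_n$ at the cusp, and its only other possible pole is $j_0$. The residue theorem gives
\[
B_n=\langle h_n,D^3\cE\rangle=-\langle D^3h_n,\cE\rangle=-\langle F_n,\cE\rangle=[t^{n-1}]z,
\]
where we used that each $G_i\cE$ is holomorphic at $\tau_0$.
\end{proof}

\begin{lemma}\label{lemz}
With all integrals taken in $t$ and starting at $0$, we have
\begin{gather}\label{eqz}
s^2z=y_0\int w'\int w'\int y_0=\frac12\left(y_2\int y_0-2y_1\int y_1+y_0\int y_2\right).
\end{gather}
The Wronskians of $(y_0,y_1,y_2)$ and $(y_0,y_1,y_2,z)$ with respect to $t$ are $2U^3$ and $2U^5/s^2$.
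\end{lemma}

\begin{proof}
The operator
\begin{gather}\label{eqL}
L\colon y\mapsto g\,(Dj)^{-3}D^3(y/g)
\end{gather}
is monic of order $3$ in $\partial$ and annihilates $y_0,y_1,y_2$. It therefore equals
\[
y_0w'^2\circ\partial\circ w'^{-1}\circ\partial\circ w'^{-1}\circ\partial\circ y_0^{-1}.
\]
By \eqref{eqg} and \eqref{eqw}, we have $Lz=S^{-2}=(y_0w'/s)^2$. Since $z=O(t^3)$, this gives the first formula in \eqref{eqz}, and the second follows by integration by parts. The first Wronskian is $2(y_0w')^3$, and the second is the first multiplied by $Lz$.
\end{proof}

\section{Proofs of Theorems \ref{thmmain}, \ref{thmAu} and \ref{thmAu3}}\label{secproofs}

We fix $v$, together with an embedding $\Qb\subset\C_p$ that induces it. An elliptic curve with invariant $j_0$ has a model with good reduction at $v$. By Deuring's theorem, the reduction is ordinary if $p$ splits in $K$ and supersingular otherwise.

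\subsection{Results of Katz and of Dwork and Robba}

Our first tool carries integrality from the cusp to the point $\tau_0$.

\begin{proposition}[{Katz \cite[Section 5.2 and Theorem 8.0.9]{Katz}}]\label{propKatz}
Suppose that $p$ splits in $K$. If $f\in\tM$ has weight $k$ and a $p$-integral $q$-expansion, then $f^*(\tau_0)/\Omega^k\in\cO_v$.
\end{proposition}

For $p>3$, this principle was formulated for quasimodular forms by Datskovsky and Guerzhoy \cite[Lemma 1]{DG} and by Guerzhoy, Mertens and Rolen \cite[Proposition 3.2]{GMR}, who applied it to the powers of $D$. We will apply it to the divided powers of $d/dj$.

As we need all primes and all orders, we recall why Katz's theory imposes no restriction on them. For every $p$, the forms $E_2,E_4,E_6,\Delta^{-1}$ lie in his ring $V$ of generalized $p$-adic modular functions. An element of $V[1/p]$ with integral $q$-expansion lies in $V$, and so takes integral values on trivialized ordinary elliptic curves. On a CM curve, the $p$-adic $E_2$ and the function $E_2^*$ are both defined by a complement to the Hodge line in $H^1_{\dR}$ that is stable under the endomorphisms of degree prime to $p$. There is only one such complement, so the two values agree.

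The second tool is an effective bound for solutions of $p$-adic differential equations.

\begin{proposition}[{Dwork--Robba \cite{DR}, see \cite[Chapter IV, Theorem 3.1]{DGS}}]\label{propDR}
Suppose that $f_0,\dots,f_r\in\C_p\ps x$ converge on the disc $|x|<1$ and that their Wronskian has no zero there. If $f$ is one of these series and $m>r$, then
\[
\bigl|\ell(m)\,\ell(m/2)\cdots\ell(m/r)\cdot[x^m]f\bigr|\leq\max_{0\leq i\leq r}\left|\frac{d^if}{dx^i}(0)\right|.
\]
\end{proposition}

The bound is usually stated with the largest power of $p$ that divides a product of $r$ distinct integers in $[1,m]$. The form above follows, since the $i$th largest valuation among such integers is at most $v(\ell(m/i))$.

\subsection{Split primes}

\begin{proposition}\label{propsplit}
Suppose that $p$ splits in $K$.
\begin{enumerate}
\item The series $y_0$ and $w'$ are units of $\cO_v\ps x$.
\item If $p\geq5$ and $v(s)=0$, then for every $e\geq0$ the coefficients of $t^{p^e-1}$ in $w'$ and in $y_0$ are units of $\cO_v$.
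\end{enumerate}
\end{proposition}

\begin{proof}
The derivation $S\partial=-(E_4E_6/\Delta)D$ preserves $\tM$, and
\[
S^{N+1}\partial f=(S\partial-NS')(S^Nf).
\]
By induction, $S^Nf\in\tM$ therefore implies $S^{N+m}f^{[m]}\in\tM$ for all $m$. Moreover, $\Z((q))=\Z((1/j))$ and $(j^n)^{[m]}=\binom nmj^{n-m}$ for all $n\in\Z$. So $f^{[m]}$ has an integral $q$-expansion whenever $f$ does.

Let $f\in\tM$ have weight $k$ and an integral $q$-expansion. Lemma~\ref{lemTaylor} and Proposition~\ref{propKatz} give
\[
\frac{f^\natural}{\Omega^k}=\sum_{m\geq0}\frac{\bigl(S^mf^{[m]}\bigr)^*(\tau_0)}{\Omega^k}\,x^m\in\cO_v\ps x.
\]
The choice $f=1/g$ shows that $1/y_0$ has bounded coefficients as a series in $x$. The choice $f=Dj$, together with \eqref{eqw}, shows the same for $y_0$. Both series have constant term $1$, and the Gauss norm is multiplicative, so both have Gauss norm $1$. Thus $y_0$ is a unit, and so is $w'=U/y_0$. This proves (1).

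For (2), let $f$ be $1/Dj$ or $E_4/Dj$, of weight $k=-2$ or $k=2$. Then $f^\natural/f(\tau_0)$ is $w'$ or $y_0$, and $Sf\in\tM$. The differential $f\,dj$ is $dq/q$ or $E_4\,dq/q$. Its reduction modulo $p$ is fixed by the Cartier operator $\mathcal C$, since $\sigma_3(pn)\equiv\sigma_3(n)\pmod p$. Every $f_1\in\F_p((1/j))$ satisfies $f_1^{[p^e-1]}=(\mathcal C^e(f_1\,dj)/dj)^{p^e}$, as one checks on powers of $j$ with Lucas' theorem. We obtain the congruence
\[
S^{p^e}f^{[p^e-1]}\equiv(Sf)^{p^e}\pmod p
\]
between the $q$-expansions of two elements of $\tM$, of weights $k$ and $kp^e$.

Multiply the side of smaller weight by a power of $E_{p-1}\equiv1\pmod p$ so that the weights agree, and apply Proposition~\ref{propKatz} to the difference divided by $p$. The number $E_{p-1}(\tau_0)/\Omega^{p-1}$ is a unit, because it lifts the Hasse invariant of an ordinary curve. The number $f(\tau_0)/\Omega^k$ is a unit, because its sixth power is a monomial in $j_0$ and $j_0-1728$. Hence $(f^{[p^e-1]})^*(\tau_0)/f(\tau_0)$ is a unit, and (2) follows from Lemma~\ref{lemTaylor}.
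\end{proof}

\subsection{Supersingular primes}

We start with a family of elliptic curves that has good reduction on the whole disc $|x|<1$, even if $v(s)>0$. Choose a Weierstrass equation $C_0$ with invariant $j_0$, coefficients $a_1,\dots,a_6\in\cO_v$ and discriminant $\delta\in\cO_v^\times$. Let $c_4,c_6$ be its usual invariants. The equation
\[
\beta-432\beta^2=-\frac{x}{1+(j_0-1728)x}
\]
has a unique solution $\beta\in x\cO_v\ps x$. Let $C_x$ be obtained from $C_0$ by replacing $a_6$ with $a_6+c_6\beta$. This leaves $c_4$ unchanged and multiplies $c_6$ by $1-864\beta$. Since $c_6^2=(j_0-1728)\delta$, the new discriminant is
\[
\delta(x)=\delta+c_6^2(\beta-432\beta^2)=\frac{\delta}{1+(j_0-1728)x}.
\]
So $C_x$ is an elliptic curve over $\cO_v\ps x$ with invariant $j_0+sx=j_0+t$.

Let $\omega$ be its invariant differential. By a \emph{period} we mean a power series $\gamma(\omega)$, where $\gamma$ is a linear form on the relative $H^1_{\dR}$ that is horizontal for the Gauss--Manin connection. Such a $\gamma$ is determined by its value at $x=0$, which is arbitrary. In $H^1_{\dR}(C_0)$, the lines $H^{1,0}$ and $H^{0,1}$ are the eigenlines of the endomorphism $\sqrt\sfd$, so they are defined over $\Qb$.

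\begin{lemma}\label{lemperiods}
There are periods $\pi_0=1+O(t)$ and $\pi_1=w\pi_0$ whose linear forms at $x=0$ have kernels $H^{0,1}$ and $H^{1,0}$, respectively. For some $\varepsilon\in1+x\cO_v\ps x$, we have $y_r=\varepsilon\pi_0^{2-r}\pi_1^r$.
\end{lemma}

\begin{proof}
For small complex $x$, the period lattice of $\omega$ has the form $\varpi(x)(\Z+\Z\tau)$ with $\tau$ near $\tau_0$. We take $\pi_0:=\lambda\varpi/\varpi(0)$. Then $\pi_0$ and $w\pi_0$ are constant multiples of $\varpi\tau-\overline{\tau_0}\varpi$ and $\varpi\tau-\tau_0\varpi$. At $x=0$, the corresponding combinations of cycles annihilate $\overline\omega$ and $\omega$, respectively. Finally, $g$ is a constant multiple of $\varpi^2\delta(x)/(1-864\beta)$, which gives the formula for $y_r$.
\end{proof}

Assume for the rest of this subsection that $p$ does not split in $K$. Let $W$ be the ring of Witt vectors of $\overline\F_p$, with Frobenius $\sigma$. The reduction of $C_0$ has a universal deformation over $W\ps T$. Let $H$ be its relative $H^1_{\dR}$, let $H_0:=H/TH$, and let $\omega$ again denote a generator of the Hodge line. Extend $\sigma$ to an endomorphism $\varphi$ of $W[1/p]\ps T$ by $\varphi(T)=T^p$.

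We use the following standard facts (see \cite{KatzDwork} and \cite[Appendix 2]{KatzAntwerp}). There is a horizontal $\varphi$-linear map $\Phi\colon H\to H$. In a basis $(\omega,\omega')$ its matrix has the form
\[
\begin{pmatrix}p\phi_{11}&\phi_{12}\\ p\phi_{21}&\phi_{22}\end{pmatrix}\qquad\text{with}\qquad(\phi_{ik})\in\operatorname{GL}_2(W\ps T).
\]
Modulo $p$, the entry $\phi_{22}$ is a unit multiple of the Hasse invariant, which has a simple zero at $T=0$ by Igusa's theorem \cite[Theorem 12.4.3]{KM}. On $H_0$ the map $\Phi$ is the crystalline Frobenius, so it commutes with the endomorphisms of the fibre at $T=0$.

Since $\phi_{22}$ is not a unit, $\phi_{21}$ is a unit. We may therefore take $\omega'=\xi:=\Phi(\omega)/p$, and then
\[
\Phi\omega=p\xi,\qquad \Phi\xi=\mathfrak b\omega+\mathfrak h\xi,
\]
where $\mathfrak b$ is a unit and $\mathfrak h\bmod p$ has a simple zero at $T=0$. In particular, $\Phi^2H_0=pH_0$.

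For each horizontal form $\gamma\colon H\to W[1/p]\ps T$, there is a unique horizontal form $\gamma^\dagger$ with $\gamma\circ\Phi=\varphi\circ\gamma^\dagger$, and the map $\gamma\mapsto\gamma^\dagger$ is bijective. Evaluating this identity at $\omega$ gives $p\gamma(\xi)=\varphi(\gamma^\dagger(\omega))$. Evaluating it at $\xi$ then gives
\begin{gather}\label{eqFrob}
\mathfrak b\,\gamma(\omega)=-\frac{\mathfrak h}p\,\varphi\bigl(\gamma^\dagger(\omega)\bigr)+\frac1p\,\varphi^2\bigl(\gamma^{\dagger\dagger}(\omega)\bigr).
\end{gather}
The first consequence of \eqref{eqFrob} is a case of Dwork's estimates on logarithmic growth.

\begin{proposition}\label{propgrowth}
If $p$ does not split in $K$, then $|[x^m]y_r|=O(m)$ for $r=0,1,2$.
\end{proposition}

\begin{proof}
Let $M_0$ be the lattice of horizontal forms that are integral at $T=0$. For $k\in\Z$, let $M_k$ be its image under the $k$th iterate of $\dagger$. Then $M_{k+1}\subset M_k$ and $M_{k+2}=pM_k$. We claim that
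\[
v\bigl([T^m]\gamma(\omega)\bigr)\geq\frac{k-1-N}2\qquad\text{for }\gamma\in M_k\text{ and }m<p^N.
\]
For $N=0$ this holds because $M_k\subset p^{\lfloor k/2\rfloor}M_0$. For $N\geq1$, the right-hand side of \eqref{eqFrob} modulo $T^{p^N}$ involves only coefficients of $\gamma^\dagger(\omega)$ and $\gamma^{\dagger\dagger}(\omega)$ of index less than $p^{N-1}$. By induction these have valuation at least $(k+1-N)/2$, and the claim follows. Thus $|[T^m]\gamma(\omega)|=O(m^{1/2})$. In particular, the horizontal forms converge on $|T|<1$ and trivialize the connection there.

The family $C_x$ is defined over $\cO\ps x$, where $\cO$ is the ring of integers of a finite extension of $W[1/p]$. It is the pullback of the universal deformation by a series $T(x)\in\cO\ps x$ with $|T(0)|<1$. Up to a unit of $\cO\ps x$, each of its periods is therefore a linear combination of the series $\gamma(\omega)(T(x))$. Since
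\[
|[x^m]T(x)^i|\leq|T(0)|^{\max(0,\,i-m)},
\]
these series again have coefficients of size $O(m^{1/2})$. Now apply Lemma~\ref{lemperiods}.
\end{proof}

When the CM curve itself is the fibre at $T=0$, equation \eqref{eqFrob} yields exact information.

\begin{proposition}\label{propinert}
Suppose that $p\nmid6\sfd$ is inert in $K$ and that $v(s)=0$. Then for $i=0,1$ the series $u_i$ has steps $(p^{2e+i}-1)/(p-1)$, $e\geq0$.
\end{proposition}

\begin{proof}
The ring class field $K(j_0)$ is unramified at $p$, so $j_0\in W$. For $C_0$ we take the curve
\[
Y^2+XY=X^3-\frac{36X+1}{j_0-1728},
\]
whose discriminant $j_0^2/(j_0-1728)^3$ is a unit. Its endomorphisms are defined over $K(j_0)$, and hence over $W$. The invariant of its reduction is different from $0$ and $1728$, so $j-j_0$ is a coordinate on the deformation space. We may thus identify $C_x$ with the universal deformation and take $T=x$.

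Let $\alpha$ be the endomorphism of $C_0$ with $\alpha^*\omega=\sqrt\sfd\,\omega$. As $p$ is inert, $\sigma(\sqrt\sfd)=-\sqrt\sfd$. Since $\Phi$ is $\sigma$-linear on $H_0$ and commutes with $\alpha^*$, it exchanges the two eigenlines of $\alpha^*$. Hence $\xi$ spans $H^{0,1}$ at $x=0$, and $\mathfrak h(0)=0$. It follows that $\mathfrak h/x$ is a unit.

Let $\gamma_0,\gamma_1$ be the horizontal forms that are dual to $\omega,\xi$ at $x=0$, and put $Q_i:=\gamma_i(\omega)$. Then $\gamma_0^\dagger\in W^\times\gamma_1$ and $\gamma_1^\dagger=p\gamma_0$. So \eqref{eqFrob} becomes
\begin{gather}\label{eqGH}
Q_0=\varepsilon_1\frac xp\varphi(Q_1)+\varepsilon_2\varphi^2(Q_0),\qquad
Q_1=\varepsilon_3x\varphi(Q_0)+\varepsilon_4\varphi^2(Q_1),
\end{gather}
with units $\varepsilon_1,\dots,\varepsilon_4$ of $W\ps x$. Up to these units, \eqref{eqGH} is the recursion of \cite{GH}. We have $Q_0(0)=1$ and $Q_1=\varepsilon_3(0)x+O(x^2)$. Therefore $Q_i$ is a unit multiple of $\pi_i$. By Lemma~\ref{lemperiods} and \eqref{eqyu}, and since $p\geq5$, it is also a unit multiple of $u_i$. Steps are unchanged by multiplication by a unit and by the substitution $t=sx$, so it suffices to find the steps of $Q_i$.

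For a series $Q$, let $\mu(Q,e)$ be the least $m$ with $v([x^m]Q)\leq-e$, or $\infty$ if there is none. This number is unchanged if $Q$ is multiplied by a unit, and $\mu(\varphi Q,e)=p\,\mu(Q,e)$. If $\mu(Q,e)>0$, it follows that $\mu(Q-\varepsilon\varphi^2Q,e)=\mu(Q,e)$ for every unit $\varepsilon$. Thus \eqref{eqGH} gives
\[
\mu(Q_0,e+1)=1+p\,\mu(Q_1,e),\qquad \mu(Q_1,e)=1+p\,\mu(Q_0,e)\qquad(e\geq0).
\]
From $\mu(Q_0,0)=0$ we get $\mu(Q_i,e)=(p^{2e+i}-1)/(p-1)$. These numbers increase strictly with $e$, and the coefficients of $Q_i$ lie in $W[1/p]$. Hence they are the steps of $Q_i$.
\end{proof}

\subsection{Exact denominators and Au's conjecture}

We can now combine the results at the individual primes.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Suppose first that $p$ splits. By Proposition~\ref{propsplit} and \eqref{eqyu}, the series $u_0$ is a unit. Moreover, $w=\sum_{m\geq1}\alpha_mt^m/m$ with $\alpha_m\in\cO_v$ and $\alpha_{p^e}\in\cO_v^\times$. So $u_1=u_0w$ has steps $p^e$, whose successive gaps are $p^{r-1}(p-1)$. If $p$ is inert, Proposition~\ref{propinert} shows that the gaps between the steps are $p^{r-1}(p+1)$, with $r$ odd for $u_0$ and $r$ even for $u_1$. In both cases, the list in the theorem consists of the gaps of all $a+b$ factors of $u_0^au_1^b$.

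A series with steps $n_e$ can be written as $\sum_ep^{-e}t^{n_e}\varepsilon_e$ with units $\varepsilon_e\in\cO_v\ps t$. Write each factor in this way, multiply out, and collect the terms that carry $p^{-e}$. The gaps of each factor increase strictly. So the least exponent of $t$ among these terms is $m_e$, and it is attained by using the $e$ smallest gaps.

The series $u_0$ and $u_1$ have no gap in common. The only freedom in attaining $m_e$ is therefore to choose which of the $a$, or $b$, identical factors supply the largest gap used. The resulting terms have the same leading coefficient. Their number is a binomial coefficient $\binom ai$ or $\binom bi$, which is prime to $p$. Hence $u_0^au_1^b=\sum_ep^{-e}t^{m_e}\varepsilon_e'$ with units $\varepsilon_e'$. As the $m_e$ increase strictly, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAu}]
(1) By Proposition~\ref{propgen}, the sequences $X_{1,n},X_{2,n},X_{3,n},Y_n$ are fixed algebraic multiples of the coefficients of $x^{n-1}$ in $y_0,y_1,y_2,z$. For every $v$, these four series converge on $|x|<1$. This follows from Propositions~\ref{propsplit} and~\ref{propgrowth} together with \eqref{eqz}. The two Wronskians in Lemma~\ref{lemz} have no zero on that disc.

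Apply Proposition~\ref{propDR} to $(y_0,y_1,y_2)$ and to $(y_0,y_1,y_2,z)$. The initial values that occur are finitely many algebraic numbers independent of $v$, so a single integer clears their denominators. This proves the assertions for $X_{1,n}$, $X_{3,n}$ and $Y_n$.

It remains to bound $\ell(m)[x^m]y_1$. If $p$ splits, this number is $v$-integral, since $y_1=y_0\int w'$ and Proposition~\ref{propsplit} applies. If $p\nmid6\sfd$ is inert and coprime to $s$, it is $v$-integral by Theorem~\ref{thmmain} and \eqref{eqyu}, because the steps of $u_0u_1$ satisfy
\[
m_e=1+(p+1)(1+p+\dots+p^{e-1})\geq p^e.
\]
Only finitely many primes remain, and none of them splits. At these, $\ell(m)[x^m]y_1$ is bounded by Proposition~\ref{propgrowth}, since $|\ell(m)|\leq p/m$. This proves the assertion for $X_{2,n}$.

(2) If $p$ splits, the only claim is that $X_{1,n}=s[x^{n-1}]y_0$ is $v$-integral, and this is Proposition~\ref{propsplit}. Suppose that $p\nmid\sfd$ is inert and coprime to $s$. Then $p\geq5$, because $0$ is the only supersingular invariant in characteristics $2$ and $3$. The first two steps of $y_2$ are $2$ and $2+p(p+1)$. So $p$ can divide the denominator of $X_{3,n}$ only if $n\geq p^2+p+3$.

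(3) The reduction is again supersingular, so $p\geq5$. Choose a model $Y^2=4X^3-g_2X-g_3$ with invariant $j_0$ and good reduction. Then $\omega=dX/Y$ and $\omega'=X\,dX/Y$ form a basis of its integral de Rham cohomology. The line $H^{0,1}$ is spanned by $\omega'+c\omega$, where $c$ is a unit multiple of $E_2^*(\tau_0)/\Omega^2$ (see \cite[Chapter I]{Katz}). As $v(s)=0$, the number $c$ is also a unit multiple of $\psi$. The endomorphism $\alpha=\sqrt\sfd$ acts by
\[
\alpha^*\omega=\sqrt\sfd\,\omega,\qquad \alpha^*\omega'=-\sqrt\sfd\,\omega'-2\sqrt\sfd\,c\,\omega.
\]
On the crystalline cohomology of the reduction, $\alpha^*$ has determinant $|\sfd|$, which is not divisible by $p^2$. So $\alpha^*$ is non-zero on the de Rham cohomology of the reduction. This forces $\sqrt\sfd\,c$ to be a unit, and hence $v(\psi)=-1/2$. We conclude that $X_{1,2}=-s^2\kappa/j_0$ has valuation $-1/2$.
\end{proof}

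\begin{remark*}
The bound for $Y_n$ is attained at every split prime $p\geq5$ with $v(s)=0$. Indeed, write $y_0=\sum\tilde\alpha_mt^{m-1}$ and $w'=\sum\alpha_mt^{m-1}$. By \eqref{eqz},
\[
\frac{s^2z}{y_0}=\sum_{0<k_1<k_2<k_3}\frac{\tilde\alpha_{k_1}\alpha_{k_2-k_1}\alpha_{k_3-k_2}}{k_1k_2k_3}\,t^{k_3}.
\]
Let $e\geq1$. Among the terms with $k_3\leq3p^e$, only $(k_1,k_2,k_3)=(p^e,2p^e,3p^e)$ has $v(k_1k_2k_3)\geq3e$. Its numerator is a unit by Proposition~\ref{propsplit}. So $v(Y_n)=-3e$ for $n=3p^e+1$.
\end{remark*}

\begin{proof}[Proof of Corollary~\ref{corgrowth}]
By Theorem~\ref{thmAu}(1), the primes $p\leq2\sqrt N$ contribute $O(\sqrt N\log N)$ to $\log d_i(N)$. For large $N$, Theorem~\ref{thmmain} applies to all $p>2\sqrt N$, and only the entries of the list with $r=1$ are below $N$. For such $p$, the exponent of $p$ in $d_i(N)$ is the number of entries of the following table that are less than $N$.
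\[
\begin{array}{c|ccc}
 & i=1 & i=2 & i=3\\ \hline
p\text{ split} & \text{none} & p & p+1,\ 2p\\
p\text{ inert} & p+1,\ 2p+2 & p+2 & \text{none}
\end{array}
\]
The prime number theorem in arithmetic progressions now gives the constants $\frac12(1+\frac12)$, $1$ and $\frac12(1+\frac12)$.
\end{proof}

\subsection{The elliptic point and proof of Theorem~\ref{thmAu3}}

For the discriminant $-3$, the pole is a singular point of the operator \eqref{eqL}. In exchange, the expansions are hypergeometric, and the valuations can be counted directly.

\begin{proof}[Proof of Theorem~\ref{thmAu3}]
Let $\zeta:=e^{2\pi i/3}$ and $P:=(\tau-\zeta)(\tau-\overline\zeta)$. Define $\cE$ and $z=-g\cE$ as before, with base point $\zeta$. Both $P$ and $\cE$ are invariant in weight $-2$ under the stabilizer of $\zeta$; for $\cE$ this follows from Bol's identity and uniqueness. Since $g$ has a simple pole at $\zeta$, the functions $gP$ and $z$ are power series in $J$. The first has non-zero constant term, and the second vanishes at $J=0$.

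A residue on the $J$-line at $J=0$ is one third of the corresponding residue at $\zeta$. The residue computation in the proof of Proposition~\ref{propgen}, applied to \eqref{eqdecomp3}, therefore gives
\[
\sum_{n\geq1}A_n^\circ J^{n-1}=\frac{gP}{(gP)(\zeta)},\qquad \sum_{n\geq1}B_n^\circ J^{n-1}=1728z.
\]
Write these two series as $(1-J)^{-1/2}\sum a_mJ^m$ and $(1-J)^{-1/2}\sum b_mJ^m$, so that $a_0=1$ and $b_0=0$.

By the classical formula $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1/J)$ (see \cite[Section 5.4]{Zagier}) and Clausen's identity, the functions $\tau^rE_4^{1/2}$ with $r=0,1,2$ solve the differential equation of ${}_3F_2(\frac16,\frac12,\frac56;1,1;1/J)$. Since $E_4=g^2S$, the functions $(1-J)^{1/2}g\tau^r$ are annihilated by
\[
\mathcal L:=\theta\left(\theta^2-\tfrac19\right)-J\left(\theta+\tfrac12\right)^3,\qquad\theta:=J\frac d{dJ}.
\]
Comparing leading coefficients with \eqref{eqL}, we find
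\[
\mathcal L\circ(1-J)^{1/2}=1728^3J^3(1-J)^{3/2}L.
\]
As $Lz=S^{-2}$, it follows that $\mathcal L\sum a_mJ^m=0$ and $\mathcal L\sum b_mJ^m=J(1-J)^{-1/2}$. Put $r_i:=4^{-i}\binom{2i}i$, the coefficient of $J^i$ in $(1-J)^{-1/2}$. Solving the two first-order recurrences gives
\[
a_m=\frac{27^m\prod_{i=0}^{m-1}(i+\frac12)^3}{(3m+1)!},\qquad b_m=\sum_{k=1}^mb_{m,k},
\]
where
\[
b_{m,k}:=r_{k-1}\,\frac{27^{m-k+1}\prod_{i=k}^{m-1}(i+\frac12)^3}{\prod_{l=3k-1}^{3m+1}l}.
\]
Since $4^ir_i\in\Z$, it suffices to show that
\begin{gather}\label{eqgoal}
64^m\ell(3m+1)\,a_m\in\Z,\qquad 64^m\ell(3m+1)\,\ell(m)\,\ell\left(\tfrac{3m+1}4\right)b_{m,k}\in\Z.
\end{gather}

A product of $N$ consecutive integers in $[1,3m+1]$ is $N!$ times a binomial coefficient, so its valuation is at most $N/(p-1)+v(\ell(3m+1))$. Taking $N=3m$ and $N=3(m-k+1)$ proves \eqref{eqgoal} at $p=2$ and $p=3$.

Let $p\geq5$. Then $-v(b_{m,k})\leq\sum_Q\delta_Q$, where $Q$ runs over the powers $p,p^2,\dots$ and
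\[
\delta_Q:=\#I-3\,\#\{i: k\leq i<m,\ Q\mid2i+1\},\qquad I:=\{c\in\Z:3k-1\leq cQ\leq3m+1\}.
\]
Suppose that $I$ contains both $3u+1$ and $3u+2$. Since $Q\geq5$, the integer $i=uQ+(Q-1)/2$ satisfies
\[
k\leq uQ+\frac{Q+1}3\leq i<uQ+\frac{2Q-1}3\leq m,
\]
and $Q\mid2i+1$. So every such pair contributes $-3$ to $\delta_Q$. Cutting the interval $I$ between the members of each pair leaves pieces of size at most $3$, and hence $\delta_Q\leq3$. Moreover:
\begin{itemize}
\item if $\delta_Q\geq1$, then $I$ is non-empty, so $Q\leq3m+1$;
\item if $\delta_Q\geq2$, then $I\not\subset\{1,2\}$, so $Q\leq m$;
\item if $\delta_Q=3$, then $I\not\subset\{1,2,3\}$, so $4Q\leq3m+1$.
\end{itemize}
Summing over $Q$ proves \eqref{eqgoal} for $b_{m,k}$. For $a_m$, the same count applies with $0\leq i<m$ and $I=\{c:1\leq cQ\leq3m+1\}$. The first piece of $I$ now has at most one element, so $\delta_Q\leq1$. This proves \eqref{eqgoal} for $a_m$.
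\end{proof}

\section{Examples}\label{secExamples}

We illustrate the results for the discriminants $-7$, $-52$ and $-3$.

\begin{example}
For $\tau_0=(1+i\sqrt7)/2$ we have $j_0=-3375$ and $s=3^9\cdot5^3\cdot7$. So Theorem~\ref{thmmain} describes the sequences $A_{i,n}$ at every prime $p\geq11$. The prime $11$ splits in $\Q(\sqrt{-7})$, and $13$ is inert. The theorem gives the following values for the least $n$ at which $p$, $p^2$ and $p^3$ divide the denominator.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
 & $A_{1,n}$ & $A_{2,n}$ & $A_{3,n}$\\
\hline
$p=11$ & never & $12,\ 122,\ 1332$ & $13,\ 23,\ 133$\\
\hline
$p=13$ & $15,\ 29,\ 2395$ & $16,\ 198,\ 2564$ & $185,\ 367,\ 31125$\\
\hline
\end{tabular}
\end{center}
The entry $185=13^2+13+3$ shows that the alternative $p^2<n$ in Conjecture~\ref{conjAu} is needed.
\end{example}

\begin{example}\label{ex52}
Let $\tau_0=i\sqrt{13}$, so that $\sfd=-52$, and let $p=13$. The only supersingular invariant in characteristic $13$ is $5$. Hence $j_0\equiv5$ modulo every prime above $13$. Since $1728\equiv12\pmod{13}$, the prime $13$ is coprime to $s$. By Theorem~\ref{thmAu}(3) it divides the denominator of $X_{1,2}$, although it is not inert in $\Q(\sqrt{-13})$.
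\end{example}

\begin{example}
For the discriminant $-3$, the formulas in the proof of Theorem~\ref{thmAu3} give
\[
(A_1^\circ,A_2^\circ,A_3^\circ)=\left(1,\ \frac{41}{2^6},\ \frac{18147}{2^{10}\cdot5\cdot7}\right),\qquad
(B_1^\circ,B_2^\circ,B_3^\circ)=\left(0,\ \frac9{2^3},\ \frac{999}{2^7\cdot7}\right).
\]
In both sequences the prime $7$ enters at $n=3$, the first index at which it divides $\ell(3n-2)$.
\end{example}

\end{document}
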